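\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Hardness of rank reduction by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret and Vetta proved that the maximum vertex cover problem is NP-hard on bipartite graphs, and
hence that rank reduction is NP-hard for the intersection of two partition matroids.
We give a proof that consists of a reduction from Clique and two linear counts.
It needs no normal form for solutions, no case analysis and no quadratic estimate.
We also give a short proof of their other hardness theorem, which says that approximating rank
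reduction on transversal matroids is essentially as hard as approximating the densest $k$-subgraph problem.
\end{abstract}

\maketitle

\section{Introduction}

Take a bipartite graph and try to destroy its large matchings: How many edges must be deleted to
lower the matching number by a given amount? By K\H{o}nig's theorem, this is another way of asking
how many edges can be covered by a given number of vertices, which is the \emph{maximum vertex cover}
problem. It is also an instance of the \emph{rank reduction} problem studied by Joret and
Vetta~\cite{JV15}, where one deletes as few elements as possible from a matroid, or from an
intersection of matroids, so as to lower its rank by a given amount.

Joret and Vetta proved two hardness theorems, and in this note we give simpler proofs of both.
The first concerns transversal matroids with $m$ elements: An $O(m^{\eps})$-approximation for rank
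reduction yields an $O(n^{4\eps})$-approximation for the densest $k$-subgraph problem on $n$-vertex
graphs. The original proof uses Hall's theorem to bring solutions into a canonical form. We
replace this step with a greedy matching.

The second theorem, our main concern, is that maximum vertex cover is NP-hard on bipartite graphs.
This answered a question of Simeone, and was obtained independently by Apollonio and
Simeone~\cite{AS14}. Its matching formulation appears earlier in work of Zenklusen
et al.~\cite{ZRP09} and of Zenklusen~\cite{Zen10}; see also Guo and Shrestha~\cite{GS14} for the
link between the two formulations. The simplest previous proof we know of is due to Caskurlu and
Subramani~\cite{CS13} (see also~\cite{CMPS17}). We use the gadget of~\cite{Zen10,CS13}, and our
contribution is to observe that repeating it $\ell+1$ times, where $\ell$ is the size of the clique
sought, makes the usual analysis unnecessary. The number of edges and the number of vertices of
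the would-be clique can then be bounded separately, each by a single count.

\section{Preliminaries}

Graphs are finite, simple and undirected. Following~\cite{JV15}, we write $|G|$, $||G||$ and $\mu(G)$
for the number of vertices, the number of edges and the matching number of a graph $G$. A set $X$ of
vertices \emph{covers} an edge if it contains one of its endpoints.

A bipartite graph $G$ with bipartition $(A,B)$ defines a \emph{transversal matroid} on $A$, in which
$Y\subseteq A$ has rank $r(Y)=\mu(G[Y\cup B])$. Such a matroid is always given by the graph $G$.
In a \emph{partition matroid} the ground set is split into blocks, each with a capacity, and a set is
independent if it exceeds no capacity. In the \emph{intersection} of two matroids on the same ground
set, $r(Y)$ is the largest size of a subset of $Y$ that is independent in both.

Given a ground set $A$ with rank function $r$ and an integer $t$ with $1\leq t\leq r(A)$, the
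\emph{rank reduction} problem asks for a smallest $X\subseteq A$ with $r(A\setminus X)\leq r(A)-t$.
Given a graph and an integer $k$, the \emph{densest $k$-subgraph} problem asks for $k$ vertices
inducing as many edges as possible, and the \emph{maximum vertex cover} problem asks for $k$ vertices
covering as many edges as possible.

We rely on two classical facts. The problem \emph{Clique}, of deciding whether a given graph has a
clique of a given size, is NP-complete~\cite{Kar72}. In a bipartite graph, the matching number equals
the least number of vertices covering all edges (K\H{o}nig's theorem, see~\cite{Sch03}); this is
needed only for Corollary~\ref{cor:partition}.

\section{Transversal Matroids}

We begin by encoding a graph $H$ with $n$ vertices as a transversal matroid $M_H$. Let $A$ consist of
$2n$ copies of each vertex of $H$, let $B:=E(H)$, and join each edge in $B$ to all copies of its two
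endpoints. This is the construction of~\cite{JV15}, with twice as many copies of the vertices and
without the copies of the edges. For $X\subseteq A$, let $T(X)$ be the set of vertices of $H$ having
more than $n$ copies in $X$. Thus $|T(X)|\leq |X|/n$.

\begin{lemma}
\label{lem:encode}
The matroid $M_H$ has rank $||H||$. Moreover:
\begin{enumerate}[(i)]
\item if removing $X\subseteq A$ lowers the rank by at least $t$, then $T(X)$ induces at least $t$ edges;
\item if $S\subseteq V(H)$ induces at least $t$ edges, then removing the $2n|S|$ copies of its vertices
lowers the rank by at least $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\subseteq A$, and let every edge not contained in $T(X)$ choose an endpoint outside $T(X)$.
Such a vertex is chosen fewer than $n$ times and has at least $n$ copies outside $X$, so all these
edges can be matched into $A\setminus X$. Hence
$$
r(A\setminus X)\geq ||H||-||H[T(X)]||.
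$$
Taking $X=\varnothing$ shows that $r(A)=||H||$, and (i) follows. For (ii), note that the edges
induced by $S$ have no neighbor left in $A$.
\end{proof}

The set $T(X)$ may be too large, so we need to trim it. The next lemma is the sampling bound used by
Chestnut and Zenklusen~\cite{CZ17} in place of the partition argument of~\cite{JV15}. We prove it with
the standard greedy deletion procedure (see~\cite{AITT00}).

\begin{lemma}
\label{lem:trim}
Given a graph $H$, an integer $k$ with $2\leq k\leq |H|$ and a set $T\subseteq V(H)$, one can find in
polynomial time $k$ vertices inducing at least $||H[T]||/(2\beta^{2})$ edges, where
$\beta:=\max(1,|T|/k)$.
\end{lemma}
\begin{proof}
If $|T|\leq k$, add arbitrary vertices to $T$. Otherwise, starting from $H[T]$, delete a vertex of
minimum degree until $k$ vertices remain. A deletion from a graph with $s$ vertices keeps at least a
fraction $(s-2)/s$ of the edges. The fraction kept overall is thus at least
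\[
\prod_{s=k+1}^{|T|}\frac{s-2}{s}=\frac{k(k-1)}{|T|(|T|-1)}\geq\frac{1}{2\beta^{2}}. \qedhere
\]
\end{proof}

Together, the two lemmas yield the first theorem.

\begin{theorem}[Joret and Vetta~\cite{JV15}]
\label{th:transversal}
Let $\eps>0$ be a constant. From an $O(m^{\eps})$-approximation algorithm for rank reduction on
$m$-element transversal matroids, one obtains an $O(n^{4\eps})$-approximation algorithm for the
densest $k$-subgraph problem on $n$-vertex graphs.
\end{theorem}
\begin{proof}
Let $(H,k)$ be an instance with $n$ vertices and optimum $z$. We may assume that $k\geq 2$ and that
$H$ has an edge, so that $z\geq 1$. As $M_H$ has $2n^{2}$ elements, the given algorithm has ratio
$\alpha=O(n^{2\eps})$ on it, with $\alpha\geq 1$. For $t=1,\dots,||H||$, run the algorithm on
$(M_H,t)$ to get a set $X_t$, and apply Lemma~\ref{lem:trim} to $T(X_t)$. Return the best of the
resulting sets of $k$ vertices.

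By Lemma~\ref{lem:encode}(ii) we have $|X_z|\leq 2nk\alpha$, so $|T(X_z)|\leq 2\alpha k$.
By Lemma~\ref{lem:encode}(i), the set $T(X_z)$ induces at least $z$ edges. The output therefore
induces at least $z/(8\alpha^{2})$ edges, and $8\alpha^{2}=O(n^{4\eps})$.
\end{proof}

\section{Maximum Vertex Cover in Bipartite Graphs}

We now turn to the main theorem, whose proof is independent of the previous section.

Let us first recall how the earlier reductions from Clique are analyzed. Joret and Vetta~\cite{JV15}
transform a solution into a normal form by a series of exchanges, and then solve an integer program
with a quadratic constraint in four cases. Zenklusen~\cite{Zen10} uses the graph described below
with $N=1$, further gadgets that protect some edges from deletion, and a lemma on alternating paths.
Caskurlu and Subramani~\cite{CS13} also use the graph with $N=1$. They assume $\ell\geq 5$, move the
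solution off the leaves, and distinguish cases according to the number $\ell-j$ of original vertices
it contains. They rule out $j>0$ by means of the estimate $\binom{\ell}{2}-\binom{\ell-j}{2}>2j$.
With $N=\ell+1$, none of these steps is needed.

\begin{theorem}[\cite{JV15,AS14}]
\label{th:mvc}
On bipartite graphs, the maximum vertex cover problem is NP-hard.
\end{theorem}
\begin{proof}
Let $(H,\ell)$ be an instance of Clique. Put $m:=||H||$, $t:=\binom{\ell}{2}$ and $N:=\ell+1$.
We may assume $1\leq t\leq m$, as the instance is trivial otherwise.

Build a graph $G$ as follows. Start with the vertices of $H$ and no edges. For every edge $e=uv$ of
$H$ and every $i\in\{1,\dots,N\}$, add two vertices $a_{e,i}$ and $b_{e,i}$, and join $a_{e,i}$ to $u$,
$v$ and $b_{e,i}$. The graph $G$ has polynomial size and is bipartite, with the vertices $a_{e,i}$
forming one side. We call the edges $a_{e,i}b_{e,i}$ the \emph{pendant edges} of $e$. Altogether there
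are $Nm$ pendant edges, and they form a matching. Let
$$
k:=N(m-t)+\ell.
$$
We show that $H$ has an $\ell$-clique if and only if some $k$ vertices of $G$ leave at most $Nt$ edges
uncovered.

Given an $\ell$-clique, take its vertices together with all $a_{e,i}$ such that $e$ is not an edge of
the clique. These $k$ vertices cover everything except the $Nt$ pendant edges of the edges of the clique.

Conversely, suppose that a set $X$ of $k$ vertices leaves at most $Nt$ edges uncovered. Let $F$ be the
set of edges of $H$ that have an uncovered pendant edge, and let $Z$ be the set of endpoints of the
edges in $F$.

\begin{claim}
\label{claim:edges}
$|F|\geq t$.
\end{claim}
\begin{proof}
The pendant edges of the edges outside $F$ are disjoint and covered. Hence
$N(m-|F|)\leq k<N(m-t+1)$, that is, $|F|>t-1$.
\end{proof}

\begin{claim}
\label{claim:vertices}
$|Z|\leq \ell$.
\end{claim}
\begin{proof}
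Mark all pendant edges. For each $v\in Z$, also mark one edge $va_{e,i}$ such that $a_{e,i}b_{e,i}$ is
uncovered. Two marked edges can meet only at one of these vertices $a_{e,i}$, which are not in $X$.
So at most $k$ marked edges are covered, and at most $Nt$ are uncovered. Hence
$Nm+|Z|\leq k+Nt=Nm+\ell$.
\end{proof}

Thus $(Z,F)$ is a subgraph of $H$ with at most $\ell$ vertices and at least $\binom{\ell}{2}$ edges,
so it is an $\ell$-clique.
\end{proof}

The statement about matroids follows as in~\cite{JV15}.

\begin{corollary}
\label{cor:partition}
Rank reduction is NP-hard for the intersection of two partition matroids.
\end{corollary}
\begin{proof}
Let $G$ be the graph above. Each side of $G$ partitions $E(G)$ into stars, and giving every star
capacity $1$ defines two partition matroids whose common independent sets are the matchings of $G$.
Their intersection has rank $\mu(G)=Nm$, because the pendant edges form a matching and the vertices
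$a_{e,i}$ cover all edges. Removing a set $D$ of edges therefore lowers the rank by at least
$Nt-\ell\geq 1$ exactly when $\mu(G-D)\leq k$. By K\H{o}nig's theorem, this holds exactly when some $k$
vertices cover all edges outside $D$. Hence there is such a set $D$ with $|D|\leq Nt$ if and only if
$H$ has an $\ell$-clique.
\end{proof}

We close with a remark on the role of $N$. In the proof of Theorem~\ref{th:mvc}, the inequality
$N>\ell$ is used only once, in Claim~\ref{claim:edges}, but it cannot simply be dropped. If $N=1$ and
$\ell=4$, then $k=m-2$, and any $m-2$ of the vertices $a_{e,1}$ leave just $t=6$ edges uncovered,
whether or not $H$ has a $4$-clique. Any analysis of the graph with $N=1$ must therefore exploit a
lower bound on $\ell$, which is what the quadratic estimate in~\cite{CS13} does.

\begin{thebibliography}{99}

\bibitem{AS14}
N.~Apollonio and B.~Simeone.
The maximum vertex coverage problem on bipartite graphs.
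\emph{Discrete Appl. Math.}, 165:37--48, 2014.

\bibitem{AITT00}
Y.~Asahiro, K.~Iwama, H.~Tamaki, and T.~Tokuyama.
Greedily finding a dense subgraph.
\emph{J. Algorithms}, 34(2):203--221, 2000.

\bibitem{CMPS17}
B.~Caskurlu, V.~Mkrtchyan, O.~Parekh, and K.~Subramani.
Partial vertex cover and budgeted maximum coverage in bipartite graphs.
\emph{SIAM J. Discrete Math.}, 31(3), 2017.

\bibitem{CS13}
B.~Caskurlu and K.~Subramani.
On partial vertex cover on bipartite graphs and trees.
arXiv:1304.5934, 2013.

\bibitem{CZ17}
S.~R. Chestnut and R.~Zenklusen.
Hardness and approximation for network flow interdiction.
\emph{Networks}, 69(4), 2017. arXiv:1511.02486.

\bibitem{GS14}
J.~Guo and Y.~R. Shrestha.
Parameterized complexity of edge interdiction problems.
arXiv:1401.2532, 2014.

\bibitem{JV15}
G.~Joret and A.~Vetta.
Reducing the rank of a matroid.
\emph{Discrete Math. Theor. Comput. Sci.}, 17(2):143--156, 2015. arXiv:1211.4853.

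\bibitem{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Zen10}
R.~Zenklusen.
Matching interdiction.
\emph{Discrete Appl. Math.}, 158, 2010. arXiv:0804.3583.

\bibitem{ZRP09}
R.~Zenklusen, B.~Ries, C.~Picouleau, D.~de~Werra, M.-C. Costa, and C.~Bentz.
Blockers and transversals.
\emph{Discrete Math.}, 309(13):4306--4314, 2009.

\end{thebibliography}

\end{document}
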